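\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\eb{{\mathbf e}}
\def\ub{{\mathbf u}}
\def\vb{{\mathbf v}}
\def\wb{{\mathbf w}}
\def\zb{{\mathbf z}}
\def\Cc{{\mathcal C}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\PQ{\nabla^{\rm PQ}}
\def\Vol{{\rm Vol}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the join formula for PQ-type adjacency polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05C31, 52B20, 52B45}
\keywords{adjacency polytope, $h^*$-polynomial, join graph, indicator function, interior polynomial, perfectly matchable set}

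\begin{abstract}
Ohsugi and Tsuchiya found formulas for the $h^*$-polynomial and the normalized volume of the PQ-type adjacency polytope of a join graph.
Their proof compares the internal activities of hypertrees in four bipartite graphs.
We replace this comparison by one elementary lemma on convex cones, which shows that the join formula already holds for indicator functions.
The same lemma gives a short proof of the known results that rewrite the formula in terms of interior polynomials and perfectly matchable sets.
Thus the whole theorem is derived from the definitions.
\end{abstract}

\maketitle

\section{Introduction}

The convex hull $\Pc$ of finitely many points of $\ZZ^n$ is called a \textit{lattice polytope}.
The numbers of lattice points in its dilates are encoded by its $h^*$-polynomial $h^*(\Pc,x)$, whose value at $x=1$ is the normalized volume $\Vol(\Pc)$.
A simple graph $G$ on $\{1,\ldots,n\}$ gives rise to the \textit{PQ-type adjacency polytope}
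\[
\PQ_G={\rm conv}\{(\eb_i,\eb_j)\in\RR^{2n} : i=j \mbox{ or } \{i,j\}\in E(G)\},
\]
where $\eb_1,\ldots,\eb_n$ is the standard basis of $\RR^n$.
Interest in $\Vol(\PQ_G)$ comes from electric power networks, where it bounds the number of isolated solutions of the algebraic power-flow equations (\cite{CM,DC}).

The polytope $\PQ_G$ is studied through a bipartite graph $D(G)$.
Its two sides are the vertex set $V$ of $G$ and a copy $\overline{V}$ of $V$, and $i$ is adjacent to $\overline{j}$ when $i=j$ or $\{i,j\}\in E(G)$.
We write $I_H(x)$ for the interior polynomial of a connected bipartite graph $H$, which enumerates the set ${\rm HT}(H)$ of hypertrees.
Likewise, $p(H,x)$ enumerates the set ${\rm PM}(H)$ of perfectly matchable sets of a graph $H$.
These notions are defined in Section~\ref{sec:pre}.

The \textit{join} $G_1+\cdots+G_s$ of vertex-disjoint graphs is their union together with all edges between vertices of different $G_i$.
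Our subject is the following theorem of Ohsugi and Tsuchiya.
Here $K_n$ is the complete graph with $n\ge 0$ vertices.
(The condition $s\ge2$ is implicit in \cite{OT}, since $K_{m-m_i-1}$ must be defined.)

\begin{Theorem}[{\cite[Theorem 1.1]{OT}}]
\label{mainthm}
Let $G=G_1+\cdots+G_s$, where $s\ge 2$ and $G_i$ has $m_i\ge1$ vertices, and put $m=m_1+\cdots+m_s$.
Then
\begin{align}
h^*(\PQ_G,x)
&=\sum_{i=1}^s h^*(\PQ_{G_i+K_{m-m_i}},x)-(s-1)\sum_{k=0}^{m-1}\binom{m-1}{k}^2x^k \label{main1}\\
&=\sum_{i=1}^s I_{D(G_i+K_{m-m_i})}(x)-(s-1)\sum_{k=0}^{m-1}\binom{m-1}{k}^2x^k \label{main2}\\
&=\sum_{i=1}^s p(D(G_i+K_{m-m_i-1}),x)-(s-1)\sum_{k=0}^{m-1}\binom{m-1}{k}^2x^k. \label{main3}
\end{align}
Consequently,
\begin{align*}
\Vol(\PQ_G)
&=\sum_{i=1}^s \Vol(\PQ_{G_i+K_{m-m_i}})-(s-1)\binom{2(m-1)}{m-1}\\
&=\sum_{i=1}^s |{\rm HT}(D(G_i+K_{m-m_i}))|-(s-1)\binom{2(m-1)}{m-1}\\
&=\sum_{i=1}^s |{\rm PM}(D(G_i+K_{m-m_i-1}))|-(s-1)\binom{2(m-1)}{m-1}.
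\end{align*}
\end{Theorem}

The only earlier proof we know is the one in \cite{OT}.
It first passes from polytopes to hypertrees by a theorem of K\'alm\'an and Postnikov \cite{KalPos}.
It then computes the intersection and the union of two sets of hypertrees (\cite[Lemma 3.1]{OT}).
This suffices for volumes.
However, the weight of a hypertree in $I_H(x)$ depends on $H$, and most of the work goes into comparing these weights in four graphs, by a case analysis on spanning trees (\cite[Lemma 3.2]{OT}).
Finally, (\ref{main3}) is deduced from a result of \cite{OTinterior} that rests on the theory of generalized permutohedra (\cite{Oh,Postnikov}).

We take the intersection and the union of the polytopes themselves, or rather of the cones over them.
The weight of a lattice point in the Ehrhart series does not depend on the graph, so no weights have to be compared.
The intersection and the union are found in a few lines (Lemma~\ref{key}) from the relation
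\begin{equation}
\label{swap}
(\eb_a+\eb_b)+(\eb_{a'}+\eb_{b'})=(\eb_a+\eb_{b'})+(\eb_{a'}+\eb_b).
\end{equation}
Moreover, the same lemma yields what is needed from \cite{KalPos} and \cite{OTinterior}, without triangulations or Hall-type inequalities.
We take for granted only the basic properties of $h^*$-polynomials and the fact that interior polynomials are well defined.

Apart from \cite{OT}, the closest earlier work is due to Kato \cite[Corollary 1.3]{Kato}, who used indicator functions of root polytopes to obtain an inclusion-exclusion relation for each cycle of a bipartite graph.
Lemma~\ref{key} is the relation for $4$-cycles, stated for many edges at once and proved directly.
Our contribution is to show that all of Theorem~\ref{mainthm} can be derived from it.

Section~\ref{sec:pre} fixes notation.
In Section~\ref{sec:join} we prove Lemma~\ref{key} and Theorem~\ref{mainthm}, using one known statement (Proposition~\ref{three}) on which the original proof also relies.
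Section~\ref{sec:susp} gives a new proof of that statement, and may be skipped by a reader who is content to quote it.

\section{Preliminaries}
\label{sec:pre}

The \textit{$h^*$-polynomial} of a $d$-dimensional lattice polytope $\Pc\subset\RR^n$ is
\[
h^*(\Pc,x)=(1-x)^{d+1}\sum_{t\ge0}|t\Pc\cap\ZZ^n|\,x^t .
\]
It is a polynomial, and $h^*(\Pc,1)=\Vol(\Pc)$; see \cite[Chapter 3]{BeckRobins}.

A bipartite graph $H$ always comes with a bipartition $A\sqcup B$, in which either side may be empty.
We write $ab$ for a pair $(a,b)\in A\times B$ and regard edges as such pairs.
For $X\subset A\times B$, let $H\cup X$ be the graph on $A\sqcup B$ with edge set $E(H)\cup X$, and put
\[
\Qc_X={\rm conv}\{\eb_a+\eb_b : ab\in X\}\subset\RR^{A\sqcup B}.
\]
The \textit{root polytope} of $H$ is $\Qc_H=\Qc_{E(H)}$.
Identifying $(\eb_i,\eb_j)$ with $\eb_i+\eb_{\overline{j}}$, we have $\PQ_G=\Qc_{D(G)}$.

Let $\Cc_H$ be the cone of nonnegative linear combinations of the \textit{edge vectors} $\eb_a+\eb_b$, $ab\in E(H)$.
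We denote its indicator function by $[\Cc_H]$ and its set of lattice points by $M_H$.
Let $|\zb|$ be half the sum of the coordinates of $\zb$.
Suppose that $H$ is connected and has $n\ge2$ vertices.
A linear form vanishes on all edge vectors exactly when its coefficients are a constant $c$ on $A$ and $-c$ on $B$.
Hence $\dim\Cc_H=n-1$.
Since $t\Qc_H$ is the slice $|\zb|=t$ of $\Cc_H$, it follows that $\dim \Qc_H=n-2$ and
\begin{equation}
\label{series}
h^*(\Qc_H,x)=(1-x)^{n-1}\sum_{\zb\in M_H}x^{|\zb|}.
\end{equation}

Still assuming that $H$ is connected, a vector $f\in\ZZ_{\ge0}^A$ is a \textit{hypertree} if some spanning tree of $H$ has degree $f(a)+1$ at every $a\in A$.
Fix a total order on $A$.
A vertex $a\in A$ is \textit{internally inactive} for $f$ if $f-\eb_a+\eb_{a'}$ is a hypertree for some $a'<a$.
With $\overline{\iota}(f)$ the number of such vertices, the \textit{interior polynomial} is
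\[
I_H(x)=\sum_{f\in{\rm HT}(H)}x^{\overline{\iota}(f)}.
\]
K\'alm\'an \cite{Kalman} introduced this polynomial and showed that it is well defined, that is, the same for every order on $A$.

A set $S$ of vertices of a graph $H$ is \textit{perfectly matchable} if it is the set of endpoints of a matching, possibly the empty one.
We put
\[
p(H,x)=\sum_{S\in{\rm PM}(H)}x^{|S|/2}.
\]

Finally, for any bipartite graph $H$ on $A\sqcup B$, we define a connected bipartite graph $\widetilde{H}$ with sides $A\cup\{a_0\}$ and $B\cup\{b_0\}$.
Its edges are those of $H$ and all pairs that involve one of the new vertices $a_0$ and $b_0$, including $a_0b_0$.
The first equality below is a special case of the main theorem of \cite{KalPos}, and the second is \cite[Proposition 3.4]{OTinterior}.
Both are proved in Section~\ref{sec:susp}.

\begin{Proposition}
\label{three}
Every bipartite graph $H$ satisfies
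$h^*(\Qc_{\widetilde{H}},x)=I_{\widetilde{H}}(x)=p(H,x)$.
\end{Proposition}

\section{Join graphs}
\label{sec:join}

The proof of Theorem~\ref{mainthm} rests on the following lemma.

\begin{Lemma}
\label{key}
Let $H$ be a bipartite graph on $A\sqcup B$, and let $X,Y\subset A\times B$ be nonempty.
Suppose that $ab'$ and $a'b$ are edges of $H$ whenever $ab\in X$ and $a'b'\in Y$.
Then
\[
[\Cc_H]+[\Cc_{H\cup X\cup Y}]=[\Cc_{H\cup X}]+[\Cc_{H\cup Y}].
\]
\end{Lemma}

\begin{proof}
We show that $\Cc_{H\cup X}$ and $\Cc_{H\cup Y}$ have union $\Cc_{H\cup X\cup Y}$ and intersection $\Cc_H$.
In each case one inclusion is trivial.
Below, $\ub\in\Qc_X$, $\vb\in\Qc_Y$, $\wb,\wb'\in\Cc_H$ and $\lambda,\mu\ge0$.
We always have $\ub+\vb\in\Cc_H$: this holds for vertices $\ub$ and $\vb$ by (\ref{swap}), and in general by convexity.

A point of $\Cc_{H\cup X\cup Y}$ has the form $\zb=\wb+\lambda\ub+\mu\vb$.
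By symmetry we may assume that $\lambda\ge\mu$, and then
\[
\zb=\wb+\mu(\ub+\vb)+(\lambda-\mu)\ub\in\Cc_{H\cup X}.
\]
A point of $\Cc_{H\cup X}\cap\Cc_{H\cup Y}$ has the form $\zb=\wb+\lambda\ub=\wb'+\mu\vb$.
Either $\lambda=0$ and $\zb=\wb\in\Cc_H$, or
\[
\zb=\frac{\mu\wb+\lambda\wb'+\lambda\mu(\ub+\vb)}{\lambda+\mu}\in\Cc_H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $V_i$ be the vertex set of $G_i$.
We regard $K_m$, $G_i+K_{m-m_i}$ and
\[
J_i=G_1+\cdots+G_i+K_{m_{i+1}+\cdots+m_s}
\]
as graphs on $V_1\cup\cdots\cup V_s$.
Note that $J_1=G_1+K_{m-m_1}$ and $J_s=G$.
For $2\le i\le s$, every vertex of $V_i$ is adjacent in $J_i$ to every vertex of $U=V_1\cup\cdots\cup V_{i-1}$.
Hence Lemma~\ref{key} applies to $H=D(J_i)$, $X=V_i\times\overline{V_i}$ and $Y=U\times\overline{U}$.
Adding $X$ amounts to making $V_i$ a clique, and adding $Y$ to making $U$ a clique.
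Therefore
\[
[\Cc_{D(J_i)}]+[\Cc_{D(K_m)}]=[\Cc_{D(J_{i-1})}]+[\Cc_{D(G_i+K_{m-m_i})}].
\]
Summing over $i=2,\ldots,s$, we obtain
\begin{equation}
\label{indicator}
[\Cc_{D(G)}]=\sum_{i=1}^s[\Cc_{D(G_i+K_{m-m_i})}]-(s-1)[\Cc_{D(K_m)}].
\end{equation}
All bipartite graphs here are connected and have $2m$ vertices.
Evaluate (\ref{indicator}) at a lattice point $\zb$, multiply by $(1-x)^{2m-1}x^{|\zb|}$, and sum over $\zb$.
By (\ref{series}), the result is
\begin{equation}
\label{hstar}
h^*(\PQ_G,x)=\sum_{i=1}^s h^*(\PQ_{G_i+K_{m-m_i}},x)-(s-1)\,h^*(\PQ_{K_m},x).
\end{equation}

It remains to rewrite the individual terms.
For any graph $J$ we have $D(J+K_1)=\widetilde{D(J)}$, where $a_0$ and $b_0$ are the two copies of the new vertex.
So Proposition~\ref{three} gives
\[
h^*(\PQ_{J+K_1},x)=I_{D(J+K_1)}(x)=p(D(J),x).
\]
For $J=K_{m-1}$ the graph $D(J)$ is complete bipartite, and hence $h^*(\PQ_{K_m},x)=\sum_k\binom{m-1}{k}^2x^k$.
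This turns (\ref{hstar}) into (\ref{main1}).
Taking $J=G_i+K_{m-m_i-1}$ gives (\ref{main2}) and (\ref{main3}).
The volume formulas follow by setting $x=1$, since $\sum_k\binom{m-1}{k}^2=\binom{2(m-1)}{m-1}$.
\end{proof}

\section{Suspension graphs}
\label{sec:susp}

This section proves Proposition~\ref{three}, which was applied above to the suspension graphs $J+K_1$.
We first express its three polynomials as weighted counts of points of $M_{\widetilde{H}}$.
For a set $S$ of vertices, put $\rho(S)=\sum_{v\in S}\eb_v$.
Part (a) of the next lemma is classical, and the description of internal activity in part (b) appears in the proof of \cite[Lemma 3.2]{OT}.

\begin{Lemma}
\label{counts}
Let $H$ be a bipartite graph on $A\sqcup B$ with $n$ vertices, and let $M=M_{\widetilde{H}}$.
\begin{itemize}
\item[{\rm (a)}]
Every point of $M$ is a sum of edge vectors of $\widetilde{H}$, with repetitions allowed.
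\item[{\rm (b)}]
We have
\[
h^*(\Qc_{\widetilde{H}},x)=(1-x)^{n+1}\sum_{\zb\in M}x^{|\zb|},\quad
I_{\widetilde{H}}(x)=\sum_{f+\rho(B)\in M}x^{\sigma(f)},\quad
p(H,x)=\sum_{\rho(S)\in M}x^{|S|/2},
\]
where $f\in\ZZ_{\ge0}^{A\cup\{a_0\}}$, $\sigma(f)=|\{a\in A: f(a)>0\}|$ and $S\subset A\sqcup B$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Write $\zb\in M$ as a nonnegative combination of edge vectors with as few non-integer coefficients as possible.
No vertex lies on exactly one edge with a non-integer coefficient.
So if such edges exist, they contain a cycle, which has even length.
Add $\varepsilon$ and $-\varepsilon$ alternately to the coefficients along this cycle, and increase $\varepsilon$ from $0$ until one of them first becomes an integer.
This contradicts minimality.

(b) The first formula is (\ref{series}), and the third follows from (a).
For the second, (a) shows that $f+\rho(B)\in M$ if and only if there is a map $\pi:B\to A\cup\{a_0\}$ that sends each vertex to a neighbor and satisfies $|\pi^{-1}(a)|=f(a)$ for all $a\in A\cup\{a_0\}$.
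This holds exactly when $f$ is a hypertree of $\widetilde{H}$.
Indeed, given a spanning tree, root it at $b_0$ and let $\pi(b)$ be the parent of $b$.
Conversely, given $\pi$, the edges $\pi(b)b$ together with all edges at $b_0$ form a spanning tree with the required degrees.

Order $A\cup\{a_0\}$ with $a_0$ first.
Neither $a_0$ nor a vertex with $f(a)=0$ can be internally inactive.
Every $a\in A$ with $f(a)>0$ is internally inactive, because one element of $\pi^{-1}(a)$ can be sent to $a_0$ instead.
Thus $\overline{\iota}(f)=\sigma(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
Let $F(H)$ stand for any one of the three polynomials in Lemma~\ref{counts}(b).
We show that all three satisfy the same recursion, in which $H$ is replaced by graphs that have fewer vertices, or have the same vertices and more edges.
Their equality then follows by induction, first on the number of vertices and then on the number of non-edges.

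If $H$ has no edges, then $F(H)=1$.
In fact, the $n+1$ edge vectors of the tree $\widetilde{H}$ are linearly independent, so that $\sum_{\zb\in M}x^{|\zb|}=(1-x)^{-n-1}$ by Lemma~\ref{counts}(a).
The other two sums have the single terms $f=|B|\eb_{a_0}$ and $S=\emptyset$.
Now assume that $H$ has an edge, and let $N(a)\subset B$ be the set of neighbors of $a\in A$ in $H$.

\bigskip

\noindent
{\bf Case 1} (some $N(a)$ and $N(a')$ are incomparable under inclusion){\bf .}
Choose $b\in N(a')\setminus N(a)$ and $b'\in N(a)\setminus N(a')$.
Then Lemma~\ref{key} applies to $\widetilde{H}$ with $X=\{ab\}$ and $Y=\{a'b'\}$.
The weights in Lemma~\ref{counts}(b) do not depend on the edges of $H$, and so
\[
F(H)=F(H\cup X)+F(H\cup Y)-F(H\cup X\cup Y).
\]
Each graph on the right has more edges than $H$.

\bigskip

\noindent
{\bf Case 2} (the sets $N(a)$ form a chain){\bf .}
Choose $a\in A$ such that $N(a)$ is the smallest nonempty set in the chain, and choose $b\in N(a)$.
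Writing $H-v$ for the deletion of a vertex $v$, we claim that
\begin{equation}
\label{delete}
F(H)=F(H-a)+F(H-b)+(x-1)F(H-a-b).
\end{equation}

If $ab'$ and $a'b$ are edges of $\widetilde{H}$, then so is $a'b'$.
This is clear if $a'=a_0$ or $b'=b_0$, and otherwise $b'\in N(a)\subset N(a')$.
Hence, by (\ref{swap}), a sum of edge vectors that involves both $a$ and $b$ can be rewritten so that $\eb_a+\eb_b$ is one of its terms.
By Lemma~\ref{counts}(a), this means that
\begin{equation}
\label{shift}
\{\zb\in M : z_a>0,\ z_b>0\}=\eb_a+\eb_b+M.
\end{equation}
Note also that $\{\zb\in M: z_v=0\}=M_{\widetilde{H-v}}$ for each vertex $v$ of $H$.
We now check (\ref{delete}) for each of the three polynomials.

\begin{itemize}
\item[(i)]
Let $R(H)=\sum_{\zb\in M}x^{|\zb|}$.
The points with $z_a=0$ or $z_b=0$ contribute
\[
R(H-a)+R(H-b)-R(H-a-b).
\]
The others contribute $xR(H)$ by (\ref{shift}), so this expression equals $(1-x)R(H)$.
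Multiplying by $(1-x)^n$ gives (\ref{delete}) for $F(H)=h^*(\Qc_{\widetilde{H}},x)$.

\item[(ii)]
Let $F(H)=I_{\widetilde{H}}(x)$.
The hypertrees with $f(a)=0$ contribute $F(H-a)$.
By (\ref{shift}), applied to $\zb=f+\rho(B)$, the others are the vectors $f=g+\eb_a$ with $g$ a hypertree of $\widetilde{H-b}$.
Here $\sigma(f)=\sigma(g)+1$ if $g(a)=0$, and $\sigma(f)=\sigma(g)$ otherwise.
So they contribute $F(H-b)+(x-1)F(H-a-b)$.

\item[(iii)]
Let $F(H)=p(H,x)$.
The sets $S$ that miss $a$ or $b$ contribute $F(H-a)+F(H-b)-F(H-a-b)$.
By (\ref{shift}), a set $S$ containing $a$ and $b$ is perfectly matchable if and only if $S\setminus\{a,b\}$ is.
So these sets contribute $xF(H-a-b)$.
\end{itemize}
This proves (\ref{delete}) and completes the induction.
\end{proof}

\begin{Remark}
Several ingredients of this proof have appeared in other settings.
The reduction to a chain in Case 1 is modeled on the straightening to nested monomials in Chow rings of matroids (\cite{BES}).
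Up to isolated vertices, the graphs in Case 2 are the Ferrers graphs, whose toric rings have well-known Hilbert series (see \cite{CN}), and the edge $ab$ is bisimplicial in the sense of Golumbic and Goss \cite{GG}.
Different recursions for $p(H,x)$ and $I_H(x)$ are given in \cite{DK} and \cite{Kato2}.
Another proof of the equality $h^*(\Qc_{\widetilde{H}},x)=\sum_f x^{\sigma(f)}$, by way of Minkowski sums of simplices, was recently given by Dai, Hou, Liu, Thawinrak and Wang \cite{DHLTW}.
\end{Remark}

\end{document}
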